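# How much of the Baumgartner–Hajnal theorem holds at $\aleph_{\omega+1}$?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be a singular strong limit cardinal of cofinality $\omega$, and colour the pairs from $\mu^+$ with finitely many colours. We prove that for every countable ordinal $\rho$ there is an increasing $\rho$-sequence of sets of order type $\mu$ such that all pairs meeting two different sets have the same colour. Hence $\mu^+\to[\mu\cdot\rho]^2_{k,2}$ and $\mu^+\to(\mu\cdot\rho,\rho)^2$. The proof is in ZFC and assumes nothing about $2^\mu$.

## §0 Introduction

Erdős and Hajnal [EH] asked whether GCH implies $\kappa^+\to(\alpha)^2_2$ for all $\alpha<\kappa^+$; see also [Ko]. For $\kappa=\omega$ the answer is yes, by the theorem of Baumgartner and Hajnal [BH]. For regular uncountable $\kappa$, the results of [ER], [BHT] and [Sh2] give homogeneous sets of type $\kappa+\xi$ for suitable $\xi<\kappa$. Foreman and Hajnal [FH] go far beyond $\kappa\cdot2$ when $\kappa$ is measurable.

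We deal with a singular strong limit $\mu$ of cofinality $\omega$, for example $\beth_\omega$, or $\aleph_\omega$ under GCH. The closest earlier results concern monochromatic rectangles.

- Erdős, Hajnal and Rado [EHR] obtain a rectangle of type $\mu\times\mu$. Jones [Jo] proves an unbalanced version.
- Shelah [Sh1] obtains $\mu\times(\mu+1)$ when $2^\mu>\mu^+$.
- When $\mu$ is a limit of measurable cardinals, one gets $\mu\times\alpha$ for all $\alpha<\mu^+$; see [GMS] and [GV].

These configurations have two parts, and the lower part has type $\mu$. We obtain $\rho$ parts of type $\mu$, for every countable $\rho$ (Theorem 1.9). This is the Baumgartner–Hajnal theorem with each point replaced by a set of size $\mu$. It gives rectangles with both sides of type $\mu\cdot\rho$, and the two relations in the abstract (Conclusion 1.10).

**This falls short of deciding the Erdős–Hajnal problem at $\mu^+$.** Our set of type $\mu\cdot\rho$ may carry a second colour, confined to intervals of size $<\mu$. We also do not reach the order type $\mu\cdot\omega_1$.

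The outline of the proof comes from [BH] and Galvin [Ga]: prove a polarized lemma, use it to build trees in which the colour of a pair depends only on where the pair splits, and extract one colour by comparing ranks. The count of colour patterns in the first case of 1.5 is the usual one from [EHR].

The new ingredient replaces the stationary sets and ultrafilters used at $\omega_1$. We work with coideals whose *members* are sets of size $<\mu$. The hereditary properties that cannot be avoided by shrinking such a coideal are closed under countable intersections, by 1.2(3). This lets one large set serve infinitely many lower blocks at once.

$$*\qquad*\qquad*$$

The simplest cases that we leave undecided are these.

**A Question.** Can the second colour be removed? That is, does ZFC prove $\mu^+\to(\mu\cdot\rho)^2_2$ for all $\rho<\omega_1$?

**B Question.** Does Theorem 1.9 hold for $\rho=\omega_1$?

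### Preliminaries

**0.A** Throughout, $\mu$ is a singular strong limit cardinal of cofinality $\omega$, $\lambda=\mu^+$, and $\mathfrak c=2^{\aleph_0}$. Fix an increasing sequence $\langle\mu_n:n<\omega\rangle$ of regular cardinals above $\mathfrak c$ with limit $\mu$. A set is *small* if its cardinality is less than $\mu$. Fix a positive integer $k$ and a colouring $c:[\lambda]^2\to k$.

**0.B** For $A,B\subseteq\lambda$, write $A<B$ if every member of $A$ is below every member of $B$. Write $A<_jB$ if, in addition, $c\{\alpha,\beta\}=j$ for all $\alpha\in A$ and $\beta\in B$.

**0.C** We use three standard facts.

1. The Erdős–Rado theorem [ER] says that $(2^\nu)^+\to(\nu^+)^2_\nu$ for infinite $\nu$. So every subset of $\lambda$ of size $\mu$ has homogeneous subsets of every order type below $\mu$.
2. The natural sum $\oplus$ of ordinals is strictly increasing in each argument.
3. If $\omega^\sigma$ is split into finitely many parts, then one part has order type $\omega^\sigma$.

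**Definition 0.1.** The relation $\lambda\to[\alpha]^2_{k,2}$ says that every colouring of $[\lambda]^2$ with $k$ colours takes at most two values on the pairs from some set of order type $\alpha$. The relation $\lambda\to(\alpha,(\beta)_{k-1})^2$ says that every such colouring has a homogeneous set of type $\alpha$ in colour $0$, or one of type $\beta$ in another colour.

**Definition 0.2.** A *$j$-chain of length $\rho$* is a sequence $\langle A_\xi:\xi<\rho\rangle$ of subsets of $\lambda$, each of order type $\mu$, such that $A_\xi<_jA_\zeta$ whenever $\xi<\zeta<\rho$.

## §1 Monochromatic chains of every countable length

**1.1 Definition.**

1) A *coideal* is a family $\mathcal P$ of nonempty small subsets of $\lambda$ with the following properties, where $Y(\mathcal P)=\bigcup\mathcal P$.

- (a) If $w\in\mathcal P$, $w\subseteq w'\subseteq Y(\mathcal P)$ and $w'$ is small, then $w'\in\mathcal P$.
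- (b) If $w\in\mathcal P$ is the union of at most $\mathfrak c$ sets, then one of them belongs to $\mathcal P$.
- (c) For every $\delta<\lambda$, some member of $\mathcal P$ is disjoint from $\delta$.

For example, the nonempty small subsets of $\lambda$ form a coideal. The letters $\mathcal P,\mathcal Q$ always denote coideals.

2) For $Y\subseteq\lambda$, let $\mathcal P\restriction Y=\{w\in\mathcal P:w\subseteq Y\}$.

3) A family $\mathcal G$ of sets is *hereditary* if it is closed under subsets. It is *unavoidable for $\mathcal P$* if it meets every coideal $\mathcal Q\subseteq\mathcal P$. It is then unavoidable for every such $\mathcal Q$ as well.

**1.2 Claim.** Let $\mathcal P$ be a coideal.

1) If $\mathcal P\restriction Y$ satisfies 1.1(1)(c), then it is a coideal. In particular this holds when $Y$ is a final segment of $\lambda$.

2) Suppose $\mathcal G$ is hereditary and unavoidable for $\mathcal P$. Then there is $\delta<\lambda$ such that every $w\in\mathcal P$ disjoint from $\delta$ is the union of at most $\mathfrak c$ sets, none of which belongs to $\mathcal P\setminus\mathcal G$.

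3) If each $\mathcal G_m$ ($m<\omega$) is hereditary and unavoidable for $\mathcal P$, then so is $\bigcap_m\mathcal G_m$.

4) For every $n$ there is a coideal $\mathcal Q\subseteq\mathcal P$ all of whose members have size at least $\mu_n$.

*Proof.* 1) Clauses (a) and (b) are inherited from $\mathcal P$.

2) Call a small subset of $Y(\mathcal P)$ *covered* if it is the union of at most $\mathfrak c$ sets, none of which belongs to $\mathcal P\setminus\mathcal G$.

The family $\mathcal P\setminus\mathcal G$ is closed under small supersets within $Y(\mathcal P)$, so every subset of a covered set is covered. A small union of at most $\mathfrak c$ covered sets is also covered. Hence the small subsets of $Y(\mathcal P)$ that are not covered form a family satisfying (a) and (b).

This family is contained in $\mathcal P\setminus\mathcal G$. Since $\mathcal G$ is unavoidable, the family is not a coideal, so it fails (c). This is the assertion.

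3) Let $\mathcal Q\subseteq\mathcal P$. Apply (2) to $\mathcal Q$ and $\mathcal G_m$ to get $\delta_m$, and choose $w\in\mathcal Q$ disjoint from $\sup_m\delta_m$. For each $m$, write $w=\bigcup\mathcal C_m$, where $|\mathcal C_m|\le\mathfrak c$ and $\mathcal C_m\cap\mathcal Q\subseteq\mathcal G_m$.

The sets $\bigcap_m v_m$ with $v_m\in\mathcal C_m$ have union $w$, and there are at most $\mathfrak c^{\aleph_0}=\mathfrak c$ of them. By (b), one of them, say $v=\bigcap_m v_m$, belongs to $\mathcal Q$. By (a), each $v_m$ belongs to $\mathcal Q$, and hence to $\mathcal G_m$. So $v\in\mathcal Q\cap\bigcap_m\mathcal G_m$.

4) Otherwise the family $\mathcal G$ of sets of size $<\mu_n$ is unavoidable for $\mathcal P$. Take $\delta$ from (2).

By (c) there are $\lambda$ pairwise disjoint members of $\mathcal P$ that are disjoint from $\delta$. For some $m$, there are $\lambda$ of them of size at most $\mu_m$. Let $w$ be the union of $\mu_n$ of these. Then $w$ is small and belongs to $\mathcal P$.

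Write $w$ as a union as in (2). The sets in this union that belong to $\mathcal G$ together have size $<\mu_n$, since $\mu_n>\mathfrak c$ is regular. So they miss one of the $\mu_n$ chosen members of $\mathcal P$. That member is then the union of at most $\mathfrak c$ sets outside $\mathcal P$, contradicting (b). $\square_{1.2}$

**1.3 Definition.** We define blocks and the relation $A'\le A$ by induction on the rank $\rho<\omega_1$.

1) A *block of rank $0$* is a subset $A$ of $\lambda$ of order type $\mu$. For such a block, $A'\le A$ means that $A'\subseteq A$ and $|A'|=\mu$.

2) A *block of rank $\rho>0$* is a set $A$ together with a sequence $A_0<A_1<\cdots$ of blocks, its *components*, whose union is $A$. The ranks $\rho_m<\rho$ of the components must be non-decreasing, with $\sup_m(\rho_m+1)=\rho$.

For such a block, $A'\le A$ means that the sequence of components of $A'$ is $\langle A'_m:m\in I\rangle$, where $I\subseteq\omega$ is infinite and $A'_m\le A_m$ for $m\in I$.

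3) A set is *large in $A$* if it contains some block $A'\le A$.

4) Every block of rank $0$ is *canonical*. A block of positive rank is *canonical* if its components are canonical and there is $j<k$ such that $A_m<_jA_n$ for all $m<n$.

The relation $\le$ is transitive. If $A'\le A$, then $A'$ is cofinal in $A$, has the same rank as $A$, and is canonical when $A$ is. A set is large in a block of positive rank exactly when it is large in infinitely many of its components.

**1.4 Definition.**

1) For a block $A$ and $j<k$, let $\mathcal G_j(A)$ be the family of small sets $w\subseteq\lambda$ such that $A'<_jw$ for some $A'\le A$. This family is hereditary, and $A'\le A$ implies $\mathcal G_j(A')\subseteq\mathcal G_j(A)$.

2) Write $(A',\mathcal P')\le(A,\mathcal P)$ if $A'\le A$ and $\mathcal P'\subseteq\mathcal P$.

3) We define when a pair is *$j$-good* by induction on the rank of its block. Consider two properties of a pair $(A,\mathcal P)$:

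- $(\alpha)_j$: the families $\mathcal P$ and $\mathcal G_j(A)$ intersect.
- $(\beta)_j$: for some component $C$ of $A$, there is a $j$-good pair $(C',\mathcal Q)\le(C,\mathcal P)$.

The pair $(A,\mathcal P)$ is *$j$-good* if every pair $(A',\mathcal P')\le(A,\mathcal P)$ satisfies $(\alpha)_j$ and, when $A$ has positive rank, also $(\beta)_j$.

Every pair below a $j$-good pair is $j$-good. If $(A,\mathcal P)$ is $j$-good, then $\mathcal G_j(A)$ is unavoidable for $\mathcal P$.

**1.5 Claim.** Below every pair $(A,\mathcal P)$ there is a pair that is $j$-good for some $j<k$.

*Proof.* We use induction on the rank of $A$.

If $(\alpha)_j$ or $(\beta)_j$ fails for a pair, then it fails for every pair below it. So after shrinking $(A,\mathcal P)$ at most $2k$ times, we may assume:

$(*)$ Each of the properties $(\alpha)_j$, $(\beta)_j$ that holds for $(A,\mathcal P)$ holds for every pair below $(A,\mathcal P)$.

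*Case 1: $A$ has rank $0$.* Choose $w\in\mathcal P$ with $A<w$. Each $\alpha\in A$ determines a function $\beta\mapsto c\{\alpha,\beta\}$ from $w$ to $k$. There are fewer than $\mu$ functions from $w$ to $k$, because $\mu$ is a strong limit. So for each $n$, some function $h_n$ is determined by at least $\mu_n$ members of $A$.

Partition $w$ according to the value of $\langle h_n(\beta):n<\omega\rangle$. There are at most $\mathfrak c$ classes, so some class $v$ belongs to $\mathcal P$. For some $j$, infinitely many $h_n$ are constantly $j$ on $v$. Then $\mu$ many $\alpha\in A$ satisfy $\{\alpha\}<_jv$, so $v\in\mathcal G_j(A)$. By $(*)$, the pair $(A,\mathcal P)$ is $j$-good.

*Case 2: $A$ has components $\langle A_m:m<\omega\rangle$.* Let $J$ be the set of $j<k$ for which $(A,\mathcal P)$ satisfies $(\beta)_j$. Put
$$\mathcal H_m=\bigcup_{j\in J}\mathcal G_j(A_m).$$

Each $\mathcal H_m$ is hereditary. It is also unavoidable for $\mathcal P$. Indeed, given $\mathcal P'\subseteq\mathcal P$, the induction hypothesis provides a $j$-good pair $(C,\mathcal Q)\le(A_m,\mathcal P')$ for some $j$. This pair witnesses $j\in J$, and $\mathcal Q$ meets $\mathcal G_j(C)\subseteq\mathcal H_m$.

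By 1.2(3) there is $v\in\mathcal P\cap\bigcap_m\mathcal H_m$. For some $j\in J$, we have $v\in\mathcal G_j(A_m)$ for infinitely many $m$. Hence $v\in\mathcal G_j(A)$. So $(A,\mathcal P)$ satisfies both $(\alpha)_j$ and $(\beta)_j$, and it is $j$-good by $(*)$. $\square_{1.5}$

The next claim lets us fix part of a lower block permanently.

**1.6 Claim.** Suppose $A$ has rank $0$, the pair $(A,\mathcal P)$ is $j$-good, and $n<\omega$. Then there are $u\subseteq A$ with $|u|=\mu_n$ and a coideal $\mathcal Q\subseteq\mathcal P$ such that $u<_jY(\mathcal Q)$.

*Proof.* For each $\delta<\lambda$, use 1.2(1) to choose $w_\delta\in\mathcal P\cap\mathcal G_j(A)$ disjoint from $\delta$. There is a bounded subset $u_\delta$ of $A$, of size $\mu_n$, with $u_\delta<_jw_\delta$.

Since $\mu$ is a strong limit, $A$ has only $\mu$ bounded subsets. So a single set $u$ equals $u_\delta$ for $\lambda$ many $\delta$. Let $Y=\{\beta<\lambda:u<_j\{\beta\}\}$. Then $Y$ contains $w_\delta$ for all these $\delta$, so $\mathcal Q=\mathcal P\restriction Y$ is a coideal by 1.2(1). $\square_{1.6}$

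**1.7 Claim.** Let $\rho<\omega_1$ and $r<\omega$, and let $\mathcal P$ be a coideal. Suppose $(A^\ell,\mathcal P)$ is $j_\ell$-good for each $\ell<r$. Then there are a canonical block $B\subseteq Y(\mathcal P)$ of rank $\rho$ and blocks $\hat A^\ell\le A^\ell$ such that
$$\hat A^\ell<_{j_\ell}B\qquad\text{for all }\ell<r.$$

*Proof.* We use induction on $\rho$, for all choices of the other data at once. If $\rho>0$, fix non-decreasing $\rho_n<\rho$ with $\sup_n(\rho_n+1)=\rho$.

In $\omega$ stages we choose subsets $B_0<B_1<\cdots$ of $Y(\mathcal P)$. During the construction we keep a *current coideal*, which only shrinks, and a finite list of *tasks*, which only grows. A task $t$ has

- a fixed colour $j_t<k$,
- a fixed starting stage $s_t<\omega$,
- a *current block* $A_t$, which only decreases under $\le$.

We maintain two conditions for every task $t$.

- $(*)_1$ The block $A_t$ and the current coideal form a $j_t$-good pair.
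- $(*)_2$ $A_t<_{j_t}B_i$ for every $i\ge s_t$ such that $B_i$ has already been chosen.

Both conditions survive any shrinking of the current blocks or of the current coideal.

At the start, the current coideal is $\mathcal P$. There is one task $t_\ell$ for each $\ell<r$, with block $A^\ell$, colour $j_\ell$ and starting stage $0$. Stage $n$ has three steps.

*Step 1.* Treat in turn each task $t$ that is on the list at the beginning of the stage.

If $A_t$ has rank $0$, apply 1.6. This gives $u_{t,n}\subseteq A_t$ of size $\mu_n$ and a new current coideal $\mathcal Q$ with $u_{t,n}<_{j_t}Y(\mathcal Q)$.

If $A_t$ has positive rank, apply $(\beta)_{j_t}$. This gives a component $C$ of $A_t$, a block $C'\le C$ and a new current coideal $\mathcal Q$ such that $(C',\mathcal Q)$ is $j_t$-good. Add a new task, called a *child* of $t$, with block $C'$, colour $j_t$ and starting stage $s_t$. Then remove from $A_t$ the component $C$ and all earlier components. The child satisfies $(*)_2$ because $C'$ is a subset of the former block of $t$.

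*Step 2.* Let $\mathcal Q$ be the current coideal, restricted to a final segment of $\lambda$ that lies above all $B_i$ with $i<n$. We now choose $B_n$.

Suppose $\rho=0$. By 1.2(4), take $\mathcal Q'\subseteq\mathcal Q$ all of whose members have size at least $\mu_n$. By $(*)_1$, the finitely many families $\mathcal G_{j_t}(A_t)$ are unavoidable for $\mathcal Q'$. By 1.2(3), some $B_n\in\mathcal Q'$ belongs to all of them. Shrink each $A_t$ so that $A_t<_{j_t}B_n$.

Suppose $\rho>0$. Apply the induction hypothesis for $\rho_n$ to $\mathcal Q$ and all the current blocks. We obtain a canonical block $B_n\subseteq Y(\mathcal Q)$ of rank $\rho_n$, and we can shrink each $A_t$ so that $A_t<_{j_t}B_n$.

*Step 3.* This step is performed only if $\rho>0$. By 1.5, shrink the current coideal and choose $B_n^*\le B_n$ and $i_n<k$ so that $B_n^*$ and the current coideal form an $i_n$-good pair. Add a task $t_n^*$ with block $B_n^*$, colour $i_n$ and starting stage $n+1$.

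This completes the construction. For a task $t$, let $U_t$ be the union of all sets $u_{t',n}$, where $t'$ is $t$ or a descendant of $t$. We verify two facts.

$(*)_3$ The set $U_t$ is large in the block with which $t$ was created.

Use induction on the rank of that block. If the rank is $0$, then $U_t$ contains subsets of the block of size $\mu_n$ for all sufficiently large $n$. If the rank is positive, then $t$ has infinitely many children. Their initial blocks lie below distinct components of the initial block of $t$, in the sense of $\le$. By induction, $U_t$ is large in each of these components, and so in the whole block.

$(*)_4$ $U_t<_{j_t}B_i$ for every $i\ge s_t$.

Consider one of the sets $u_{t',n}$ that make up $U_t$. The task $t'$ has the same colour and starting stage as $t$. If $s_t\le i<n$, then $u_{t',n}<_{j_t}B_i$ by $(*)_2$. If $i\ge n$, then $B_i$ was chosen after $u_{t',n}$. Hence $B_i\subseteq Y(\mathcal Q)$, where $\mathcal Q$ is the coideal produced together with $u_{t',n}$ in Step 1. Again $u_{t',n}<_{j_t}B_i$.

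By $(*)_3$, choose $\hat A^\ell\le A^\ell$ inside $U_{t_\ell}$. By $(*)_4$, we have $\hat A^\ell<_{j_\ell}\bigcup_nB_n$. It remains to find $B$ inside $\bigcup_nB_n$.

If $\rho=0$, let $B=\bigcup_nB_n$. This set has size $\mu$, and all its proper initial segments are small. So it has order type $\mu$.

If $\rho>0$, choose $\hat B_n\le B_n^*$ inside $U_{t_n^*}$. Each $\hat B_n$ is canonical of rank $\rho_n$. By $(*)_4$, we have $\hat B_n<_{i_n}\hat B_m$ whenever $n<m$. Take an infinite $I\subseteq\omega$ on which $i_n$ is constant. The block $B$ with components $\langle\hat B_n:n\in I\rangle$ is canonical of rank $\rho$. $\square_{1.7}$

A canonical block may use different colours at different nodes. The following rank comparison extracts a single colour.

**1.8 Claim.** Suppose that for each $j<k$, the ordinal $\sigma_j$ is countable and there is no $j$-chain of length $\omega^{\sigma_j}$. Then every canonical block has rank at most $\bigoplus_{j<k}\sigma_j$.

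*Proof.* For a block $A$, let $r_j(A)$ be the least $\sigma$ such that $A$ contains no $j$-chain of length $\omega^\sigma$. Then $1\le r_j(A)\le\sigma_j$. We show by induction on rank that every canonical block satisfies
$$\operatorname{rank}(A)\le\bigoplus_{j<k}r_j(A).$$

This is trivial for rank $0$. Let $A$ have components $A_m$, with $A_m<_iA_n$ for $m<n$. Choose an infinite $I\subseteq\omega$ on which each of the $k$ sequences $\langle r_j(A_m):m\in I\rangle$ is non-decreasing.

Fix $m\in I$. Clearly $r_j(A)\ge r_j(A_m)$ for every $j$. Put $\sigma=r_i(A_m)$. As $\sigma$ is countable and positive, we can write
$$\omega^\sigma=\sum_{p<\omega}\omega^{\tau_p}\qquad\text{with each }\tau_p<\sigma.$$

Every $A_n$ with $m\le n\in I$ contains $i$-chains of all the lengths $\omega^{\tau_p}$. Choose such chains in successive components and concatenate them. The result is an $i$-chain of length $\omega^\sigma$ inside $A$. Thus $r_i(A)>r_i(A_m)$, and so
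$$\bigoplus_{j<k}r_j(A)>\bigoplus_{j<k}r_j(A_m)\ge\operatorname{rank}(A_m).$$

Since $\operatorname{rank}(A)=\sup_{m\in I}(\operatorname{rank}(A_m)+1)$, the induction is complete. $\square_{1.8}$

**1.9 Theorem.** Let $\mu$ be a singular strong limit cardinal of cofinality $\omega$, and let $c:[\mu^+]^2\to k$ with $k$ finite. There is a colour $j<k$ with the following property. For every $\rho<\omega_1$ there are sets $A_\xi\subseteq\mu^+$ ($\xi<\rho$), each of order type $\mu$, such that
$$\xi<\zeta<\rho\ \Longrightarrow\ A_\xi<A_\zeta\ \text{ and }\ c\{\alpha,\beta\}=j\ \text{ for all }\alpha\in A_\xi,\ \beta\in A_\zeta .$$

*Proof.* Apply 1.7 with $r=0$ to the coideal of all nonempty small sets. This gives canonical blocks of every countable rank. If the theorem failed, then for each $j<k$ some countable $\sigma_j$ would admit no $j$-chain of length $\omega^{\sigma_j}$. By 1.8, the ranks of canonical blocks would then have a countable bound, a contradiction. $\square_{1.9}$

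$$*\qquad*\qquad*$$

The theorem yields the following partition relations.

**1.10 Conclusion.** Let $\mu$ be a singular strong limit cardinal of cofinality $\omega$, let $2\le k<\omega$, and let $0<\rho<\omega_1$.

1) $\mu^+\to[\mu\cdot\rho]^2_{k,2}$. More precisely, for every $c:[\mu^+]^2\to k$ there are colours $i,j$ and a set $X$ of order type $\mu\cdot\rho$ with the following property. The set $X$ is partitioned into uncountable intervals of size $<\mu$, pairs inside an interval have colour $i$, and all other pairs have colour $j$.

2) $\mu^+\to(\mu\cdot\rho,(\rho)_{k-1})^2$.

3) For every $c:[\mu^+]^2\to k$ there are $A<B$, both of order type $\mu\cdot\rho$, such that $c$ is constant on the pairs meeting both $A$ and $B$.

In particular, all three statements hold for $\mu=\beth_\omega$, and for $\mu=\aleph_\omega$ under GCH.

*Proof.* 1) Take a $j$-chain of length $\omega\cdot\omega^\rho$ and write it as $\langle A_{\zeta,n}:\zeta<\omega^\rho,\ n<\omega\rangle$, ordered lexicographically. By 0.C(1), choose a homogeneous set $u_{\zeta,n}\subseteq A_{\zeta,n}$ of order type $\mu_n$.

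For each $\zeta$, there is an infinite $I_\zeta\subseteq\omega$ such that the sets $u_{\zeta,n}$ with $n\in I_\zeta$ are homogeneous in the same colour $i_\zeta$. By 0.C(3), there is $Z\subseteq\omega^\rho$ of order type $\rho$ on which $i_\zeta$ has a constant value $i$.

For each $\zeta$, the set $\bigcup_{n\in I_\zeta}u_{\zeta,n}$ has order type $\mu$. Therefore
$$X=\bigcup\{u_{\zeta,n}:\zeta\in Z,\ n\in I_\zeta\}$$
is as required, with the sets $u_{\zeta,n}$ as its intervals.

2) Take $X,i,j$ from (1). If $i=j=0$, then $X$ is homogeneous in colour $0$. If $i\ne0$, then any one of the intervals contains a set of type $\rho$ homogeneous in colour $i$. If $j\ne0$, choose one point from each interval. These points form a set of type $\omega\cdot\rho\ge\rho$ that is homogeneous in colour $j$.

3) Take a $j$-chain of length $\rho+\rho$. Let $A$ be the union of its first $\rho$ sets and $B$ the union of the rest. $\square_{1.10}$

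**1.11 Remark.** The number of colours in 1.9 must be finite. Write each $\beta<\mu^+$ as $\bigcup_nD_n(\beta)$ with every $D_n(\beta)$ small. For $\alpha<\beta$, give $\{\alpha,\beta\}$ the least colour $n$ such that $\alpha\in D_n(\beta)$. Then no set of size $\mu$ is joined in one colour even to a single point above it.

**1.12 Discussion.** The two limitations of the proof arise in Claim 1.7.

For Question A, Step 2 provides arbitrarily large sets $B_n$ that are correctly joined to the lower blocks. It gives no control over the colours inside $B_n$. The Erdős–Rado theorem makes a large part of $B_n$ homogeneous, but possibly in a colour other than $j$.

For Question B, the argument shrinks the current coideal only finitely often before each $B_n$ is chosen. This is possible because only finitely many tasks are active at any stage. To start infinitely many tasks together, this method would need a common lower bound for a decreasing sequence of coideals, and such a bound need not exist.

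## References

[BH] J. Baumgartner and A. Hajnal, A proof (involving Martin's axiom) of a partition relation, *Fund. Math.* 78 (1973), 193–203.

[BHT] J. Baumgartner, A. Hajnal and S. Todorčević, Extensions of the Erdős–Rado theorem, in *Finite and Infinite Combinatorics in Sets and Logic*, Kluwer, 1993, 1–17.

[EH] P. Erdős and A. Hajnal, Unsolved problems in set theory, in *Axiomatic Set Theory*, Proc. Sympos. Pure Math. XIII, Part I, Amer. Math. Soc., 1971, 17–48.

[EHR] P. Erdős, A. Hajnal and R. Rado, Partition relations for cardinal numbers, *Acta Math. Acad. Sci. Hungar.* 16 (1965), 93–196.

[ER] P. Erdős and R. Rado, A partition calculus in set theory, *Bull. Amer. Math. Soc.* 62 (1956), 427–489.

[FH] M. Foreman and A. Hajnal, A partition relation for successors of large cardinals, *Math. Ann.* 325 (2003), 583–623.

[Ga] F. Galvin, On a partition theorem of Baumgartner and Hajnal, in *Infinite and Finite Sets*, Colloq. Math. Soc. János Bolyai 10, North-Holland, 1975, 711–729.

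[GMS] S. Garti, M. Magidor and S. Shelah, Infinite monochromatic paths and a theorem of Erdős–Hajnal–Rado, *Electron. J. Combin.* 27(2) (2020); arXiv:1907.03254.

[GV] S. Garti and A. Villaveces, An almost strong relation, arXiv:2301.12413.

[Jo] A. L. Jones, A polarized partition relation for cardinals of countable cofinality, *Proc. Amer. Math. Soc.* 136 (2008), 1445–1449.

[Ko] P. Komjáth, The Erdős–Hajnal problem list, *Bull. Symbolic Logic* (2025).

[Sh1] S. Shelah, A polarized partition relation and failure of GCH at singular strong limit, *Fund. Math.* 155 (1998), 153–160.

[Sh2] S. Shelah, A partition relation using strongly compact cardinals, *Proc. Amer. Math. Soc.* 131 (2003), 2585–2592.
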